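\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\D}{\Delta}
\newcommand{\Rr}{\mathbb R}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\title[]{A Short Proof of Existence of Nonequilibrium Steady States of Nernst-Planck-Navier-Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Constantin, Ignatova and Lee: the two-species Nernst-Planck-Navier-Stokes system in a smooth bounded domain of $\Rr^d$, $d=2,3$, has a smooth steady state for all smooth Dirichlet data with positive concentrations. The solution is a fixed point of a map defined by coercive linear problems, which keeps the concentrations between the extreme values of their boundary data. No cutoff, homotopy or approximate system is needed.
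\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rr^d$, $d=2,3$, be a bounded connected domain with smooth boundary, filled with a fluid that carries two ionic species of valences $z_1=1$ and $z_2=-1$. The concentrations $c_1,c_2$, the electrical potential $\Phi$, the velocity $u$ and the pressure $p$ obey the Nernst-Planck-Navier-Stokes (NPNS) system
\begin{align*}
\pa_tc_i+u\cdot\na c_i&=D_i\dv(\na c_i+z_ic_i\na\Phi),\qquad i=1,2,\\
-\epsilon\D\Phi&=c_1-c_2=\rho,\\
\pa_tu+u\cdot\na u-\nu\D u+\na p&=-K\rho\na\Phi,\qquad \dv u=0.
\end{align*}
The diffusivities $D_i$, the permittivity $\epsilon$, the viscosity $\nu$ and the coupling constant $K$ are positive numbers. We prescribe
\begin{equation}\label{bc}
{c_i}_{|\pa\Omega}=\gamma_i>0,\qquad \Phi_{|\pa\Omega}=W,\qquad u_{|\pa\Omega}=0,
\end{equation}
where $\gamma_i,W\in C^\infty(\pa\Omega)$ may be of any size.

When both functions $\log\gamma_i+z_iW$ are constant, there is a steady state with the fluid at rest, determined by a Poisson-Boltzmann equation; see \cite{ci}. For general data this reduction is unavailable, and steady states can have nonzero velocity. Constantin, Ignatova and Lee \cite[Theorem 1]{cil} proved that smooth steady states nevertheless exist for all data \eqref{bc}. They cut off the concentrations in the nonlinear terms and solve the resulting system by Schaefer's theorem. The required a priori bound combines energy estimates for the concentrations, the potential and the velocity, with separate arguments in two ranges of the homotopy parameter. They then prove uniform $H^2$ bounds and nonnegativity, and remove the cutoff.

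Pointwise bounds of the concentrations by their boundary values are known in several related settings. Jerome \cite{jerome} had earlier constructed weak solutions of a steady boundary value problem for this model that obey a weak maximum principle; we do not use that result, and we do not compare its hypotheses with ours. Two-sided bounds appear in \cite[Sections 3 and 4]{cil}, for time dependent solutions and for one dimensional steady states. The upper bound for smooth steady states with Stokes flow is recorded in \cite[Proposition 1]{lee}, where it is attributed to \cite{cil}. In \cite{cil,lee} these are estimates on solutions whose existence is established separately. Closest in method to this paper is the work of Bessemoulin-Chatard, Chainais-Hillairet and Vignal \cite{bcv} on a time stepping scheme for drift-diffusion without fluid; see also \cite{ps}. They apply Brouwer's theorem to a penalized linearization that preserves upper and lower bounds.

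In Section \ref{ss} we reprove the existence theorem of \cite{cil} by building the pointwise bounds into the construction. In nondivergence form, the steady equation for $c_i$ has the zeroth order term $c_i(c_i-c_j)/\epsilon$, where $j\ne i$. Given trial concentrations $a_1,a_2$, we replace it by
\[
a_i(c_i-a_j)/\epsilon.
\]
With this choice the linear equation for $c_i$ is coercive however large the drift is, and its solution stays in any interval of positive numbers containing the values of $a_j$ and $\gamma_i$. The electrical force is then bounded from the outset, so the ions and the fluid can be estimated separately. Freezing one factor of a loss term is a familiar device in numerical analysis \cite{patankar}, and the Oseen linearization and Stampacchia test functions used below are classical. We use no result of \cite{cil}, and we do not revisit its theorems on long time behavior and stability.

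\subsection{Notation}
Function spaces and integrals are taken over $\Omega$, and $\|\cdot\|$ is the $L^2$ norm. The space $\mathcal V$ consists of the divergence-free fields in $C_c^\infty(\Omega)^d$, and $V$ is its closure in $H^1$. Constants $C$ depend only on $\Omega$, the parameters and the boundary data. We fix extensions $\Gamma_i\in C^\infty(\overline\Omega)$ of $\gamma_i$ and put
\[
m=\min_i\min_{\pa\Omega}\gamma_i>0,\qquad M=\max_i\max_{\pa\Omega}\gamma_i.
\]
Besides the Lax-Milgram lemma and the Poincar\'e, Sobolev and Rellich theorems, we use the following standard results. In (R1) and (R2), $k\ge0$ is an integer, $q\in\{\frac32,2\}$ and $f\in W^{k,q}$.
\begin{itemize}
\item[(S)] A continuous map of a nonempty closed convex subset of a Banach space into itself has a fixed point if its image is precompact (Schauder; \cite[Corollary 11.2]{gt}).
\item[(R1)] If $w\in H^1$ has smooth trace and $-\D w=f$, then $w\in W^{k+2,q}$. If the trace is zero and $f\in L^2$, then $\|w\|_{H^2}\le C\|f\|$ \cite[Theorems 8.12, 8.13, 9.15, 9.19]{gt}.
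\item[(R2)] If $w\in V$ and $\nu\int\na w:\na\varphi=\int f\cdot\varphi$ for all $\varphi\in\mathcal V$, then $w\in W^{k+2,q}$, and $-\nu\D w+\na p=f$ for some $p\in W^{k+1,q}$ \cite[Theorem IV.6.1]{galdi}.
\end{itemize}

\section{Steady States of Nernst-Planck-Navier-Stokes}\label{ss}

The steady equations are
\begin{align}
u\cdot\na c_i&=D_i\dv(\na c_i+z_ic_i\na\Phi),\qquad i=1,2,\label{np}\\
-\epsilon\D\Phi&=c_1-c_2=\rho,\label{pois}\\
u\cdot\na u-\nu\D u+\na p&=-K\rho\na\Phi,\qquad \dv u=0.\label{ns}
\end{align}

\begin{thm}\label{main}
Let $\Omega\subset\Rr^d$, $d=2,3$, be smooth, bounded and connected, and let $D_1,D_2,\epsilon,\nu,K>0$. For all $\gamma_1,\gamma_2,W\in C^\infty(\pa\Omega)$ with $\gamma_i>0$, the system \eqref{np}--\eqref{ns} with boundary conditions \eqref{bc} has a solution $(c_1,c_2,\Phi,u,p)$ that is smooth on $\overline\Omega$ and satisfies
\[
0<m\le c_i\le M,\qquad i=1,2.
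\]
\end{thm}

\begin{rem}
Theorem 1 of \cite{cil} is the case $D_i=\epsilon=\nu=K=1$, with the conclusion $c_i\ge0$ in place of the two-sided bound.
\end{rem}

\begin{proof}
We construct a weak solution using (S) and then show that it is smooth. Expanding the divergence and using \eqref{pois}, we write \eqref{np} as
\begin{equation}\label{nondiv}
-\D c_i+(D_i^{-1}u-z_i\na\Phi)\cdot\na c_i+\epsilon^{-1}c_i^2=\epsilon^{-1}c_1c_2.
\end{equation}
Given measurable functions $a_1,a_2$ with values in $[m,M]$ and a field $v\in V$, we solve, with the boundary conditions \eqref{bc}, the linear problems
\begin{align}
-\epsilon\D\Phi&=a_1-a_2,\label{lp}\\
-\D c_i+b_i\cdot\na c_i+\epsilon^{-1}a_ic_i&=\epsilon^{-1}a_1a_2,\qquad b_i=D_i^{-1}v-z_i\na\Phi,\label{lc}\\
-\nu\D u+v\cdot\na u+\na p&=-K(a_1-a_2)\na\Phi,\qquad \dv u=0.\label{lu}
\end{align}
They are understood weakly, with test functions in $H_0^1$ for \eqref{lp}, \eqref{lc} and in $V$ for \eqref{lu}. We set
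\[
T(a_1,a_2,v)=(c_1,c_2,u).
\]
At a fixed point of $T$, these problems become \eqref{pois}, \eqref{nondiv} and \eqref{ns}.

\begin{lemma}\label{lin}
Problems \eqref{lp}--\eqref{lu} have unique solutions $\Phi\in H^2$, $c_i\in\Gamma_i+H_0^1$, $u\in V$. They satisfy
\[
m\le c_i\le M,\qquad \|c_i\|_{H^1}\le C(1+\|\na v\|),\qquad \|\na u\|\le R,
\]
where $C$ and $R$ are independent of $(a_1,a_2,v)$.
\end{lemma}

\begin{proof}
The Dirichlet problem \eqref{lp} has a unique solution, and $\|\Phi\|_{H^2}\le C$ by (R1), because $|a_1-a_2|\le M$. Hence $\|b_i\|_{H^1}\le C(1+\|\na v\|)$. Since $H^1\subset L^4$, the bilinear form of \eqref{lc},
\[
B_i(w,\varphi)=\int\na w\cdot\na\varphi+(b_i\cdot\na w)\varphi+\epsilon^{-1}a_iw\varphi,
\]
is bounded on $H^1\times H^1$ with norm at most $C(1+\|\na v\|)$. We have $\dv b_i=z_i(a_1-a_2)/\epsilon$, and $a_i-\frac12z_i(a_1-a_2)=\frac12(a_1+a_2)$ for both $i$. An integration by parts therefore gives
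\begin{equation}\label{coer}
B_i(\varphi,\varphi)=\|\na\varphi\|^2+\frac1{2\epsilon}\int(a_1+a_2)\varphi^2\ \ge\ \|\na\varphi\|^2,\qquad \varphi\in H_0^1.
\end{equation}
The Lax-Milgram lemma, applied to $c_i-\Gamma_i$, yields a unique solution of \eqref{lc} and its $H^1$ bound.

For a constant $\kappa$ and $j\ne i$, equation \eqref{lc} says that
\[
B_i(c_i-\kappa,\varphi)=\epsilon^{-1}\int a_i(a_j-\kappa)\varphi,\qquad \varphi\in H_0^1.
\]
Take $\kappa=M$, $\varphi=\max(c_i-M,0)$, or $\kappa=m$, $\varphi=\min(c_i-m,0)$. In both cases $\varphi\in H_0^1$, the left side equals $B_i(\varphi,\varphi)$, and the right side is nonpositive. By \eqref{coer}, $\varphi=0$. Thus $m\le c_i\le M$.

The bilinear form of \eqref{lu}, $\int\nu\na w:\na\varphi+(v\cdot\na w)\cdot\varphi$, is bounded on $V\times V$. It equals $\nu\|\na w\|^2$ when $\varphi=w$, because $\dv v=0$. The force has $L^2$ norm at most $KM\|\na\Phi\|\le C$. The Lax-Milgram lemma yields a unique $u\in V$, with a bound $\|\na u\|\le R$ that does not involve $v$.
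\end{proof}

With this $R$, define
\[
X=\{(a_1,a_2,v)\;:\;m\le a_i\le M\text{ a.e.},\ v\in V,\ \|\na v\|\le R\}\subset (L^2)^{2+d}.
\]
This set is nonempty and convex. It is closed in $L^2$, because closed balls of $V$ are weakly compact. By Lemma \ref{lin}, $T(X)$ is contained in $X$ and bounded in $H^1$, hence precompact in $L^2$.

\begin{lemma}\label{cont}
The map $T:X\to X$ is continuous in the $L^2$ norm.
\end{lemma}

\begin{proof}
Let $(a_1^n,a_2^n,v^n)\to(a_1,a_2,v)$ in $X$. By (R1), $\na\Phi^n\to\na\Phi$ in $L^2$. So the coefficients $b_i^n,a_i^n,v^n$ of \eqref{lc}, \eqref{lu} converge in $L^2$, and the right sides converge in $L^1$. Every subsequence of $T(a_1^n,a_2^n,v^n)$ has a further subsequence converging weakly in $H^1$ and strongly in $L^2$, and the limit has the prescribed traces and a velocity in $V$.

We may pass to the limit in \eqref{lc}, \eqref{lu} for test functions in $C_c^\infty(\Omega)$ and $\mathcal V$, respectively, since each product on the left pairs a strongly convergent sequence in $L^2$ with a weakly convergent one. By density, the limit is a weak solution for the data $(a_1,a_2,v)$, and by uniqueness it is $T(a_1,a_2,v)$. Hence the whole sequence converges to $T(a_1,a_2,v)$ in $L^2$.
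\end{proof}

By (S), $T$ has a fixed point $(c_1,c_2,u)\in X$. With its potential $\Phi$, it is a weak solution of \eqref{np}--\eqref{ns}, \eqref{bc}, and $m\le c_i\le M$.

It remains to prove smoothness. Put $U=(c_1,c_2,u,\na\Phi)\in H^1$. Since $\rho=-\epsilon\D\Phi$, the equations read
\begin{align*}
-\D c_i&=-D_i^{-1}u\cdot\na c_i+z_i\na\Phi\cdot\na c_i+z_ic_i\D\Phi,\\
-\nu\D u+\na p&=-u\cdot\na u+K\epsilon\,\D\Phi\,\na\Phi.
\end{align*}
The right sides are linear combinations of products of a component of $U$ with a component of $\na U$. We write $U\na U$ for the collection of these products. Applying (R1), (R2) to these equations, and then (R1) to \eqref{pois}, we obtain
\begin{equation}\label{gain}
U\na U\in W^{k,q}\quad\Longrightarrow\quad U\in W^{k+2,q}\qquad(k\ge0,\ q\in\{\tfrac32,2\}).
\end{equation}
As $U\in H^1\subset L^6$, we have $U\na U\in L^{3/2}$, so $U\in W^{2,3/2}\subset W^{1,3}$. Then $U\na U\in L^2$, so $U\in H^2$.

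For $k\ge2$ and $d\le3$, the product of an $H^k$ function and an $H^{k-1}$ function lies in $H^{k-1}$. This follows from $H^2\subset L^\infty\cap W^{1,4}$ and $H^1\subset L^4$ when $k=2$, and from the algebra property of $H^{k-1}$ when $k\ge3$. So by \eqref{gain}, $U\in H^k$ implies $U\in H^{k+1}$. Thus $U$ is smooth on $\overline\Omega$, and so are $\Phi$ and the pressure given by (R2).
\end{proof}

\end{document}
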